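\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\ex}{\mathrm{ex}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}[section]

\begin{document}
\title{The decomposition number for edge blow-ups and for graphs with a critical vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi_H(n)$ be the least integer such that the edges of every $n$-vertex graph can be partitioned into at most $\phi_H(n)$ parts, each a single edge or a copy of $H$. Pikhurko and Sousa (2007) conjectured that $\phi_H(n)=\ex(n,H)$ for every non-bipartite $H$ and all large $n$. This was verified for edge-critical graphs, and for cliques or odd cycles sharing a vertex. We prove the conjecture for every graph having a vertex whose deletion lowers the chromatic number, a class that contains all of these cases. We also prove it for the edge blow-up $F^{q+1}$ of every graph $F$ with $\chi(F)\notin\{q,q+1\}$, and so for all trees when $q\ge3$, and for every $H$ with $\delta(H)\le\chi(H)-3$. The proof does not require the value of $\ex(n,H)$. The full conjecture is not settled here.
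\end{abstract}

\section{Introduction}
All graphs are finite and simple. For a graph $G$ we write $e(G)$, $\delta(G)$ and $\chi(G)$ for its number of edges, minimum degree and chromatic number. The neighborhood and the degree of a vertex $x$ are $N_G(x)$ and $d_G(x)$, and $e_G(X,Y)$ counts the edges between disjoint sets $X$ and $Y$. We drop the index when the graph is clear.

The \emph{Tur\'an number} $\ex(n,H)$ is the maximum number of edges in an $H$-free graph on $n$ vertices, and the graphs attaining it are \emph{extremal}. Let $T_{n,p}$ be the $p$-partite Tur\'an graph and $t_p(n)=e(T_{n,p})$. For $q\ge2$, the \emph{edge blow-up} $F^{q+1}$ of a graph $F$ is formed by extending each edge of $F$ to a $K_{q+1}$ with $q-1$ new vertices of its own.

A Tur\'an theorem says when the first copy of $H$ appears. We ask how many edge-disjoint copies must appear after that. A \emph{packing} of $G$ is a family of edge-disjoint copies of $H$ in $G$, and $\pi(G)$ is the maximum size of a packing. The least number of parts in a partition of $E(G)$ into single edges and copies of $H$ is
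$$\phi_H(G)=e(G)-(e(H)-1)\pi(G).$$
The \emph{decomposition number} $\phi_H(n)$ is the maximum of $\phi_H(G)$ over all $n$-vertex graphs $G$. Clearly $\phi_H(n)\ge\ex(n,H)$.

\begin{conj}[Pikhurko and Sousa~\cite{PS}]\label{conj}
If $\chi(H)\ge3$, then $\phi_H(n)=\ex(n,H)$ for all sufficiently large $n$.
\end{conj}

Equivalently, for every $m$, an $n$-vertex graph with $\ex(n,H)+m$ edges contains at least $m/(e(H)-1)$ edge-disjoint copies of $H$. A vertex or an edge of $H$ is \emph{critical} if deleting it lowers $\chi(H)$, and $H$ is \emph{edge-critical} if it has a critical edge. The earlier results known to us are as follows, where $\chi(H)=p+1$.

\begin{itemize}
\item[(a).] (Erd\H{o}s, Goodman and P\'osa~\cite{EGP}, 1966; Bollob\'as~\cite{Bol}, 1976) The equality holds for triangles and for all larger cliques.
\item[(b).] (Pikhurko and Sousa~\cite{PS}, 2007) $\phi_H(n)=t_p(n)+o(n^2)$. Allen, B\"ottcher and Person~\cite{ABP} later showed that $\phi_H(n)-t_p(n)$ and $\ex(n,H)-t_p(n)$ have the same order of magnitude.
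\item[(c).] (\"Ozkahya and Person~\cite{OP}, 2012) The conjecture holds for edge-critical graphs.
\item[(d).] (Liu and Sousa~\cite{LS}, 2017; Hou, Qiu and Liu~\cite{HQL1,HQL2}, 2018) The conjecture holds for the edge blow-ups of stars, whose Tur\'an numbers were found in~\cite{EFGG,CGPW}, and for odd cycles sharing one vertex.
\item[(e).] For $q\ge3$, the Tur\'an number of the edge blow-up of a tree was determined by the combined work of Liu~\cite{Liu}, of Wang, Hou, Liu and Ma~\cite{WHLM}, and of Chi and Yuan~\cite{CY}. Yuan~\cite{Yuan} treated general graphs $F$ with $q>\chi(F)$. These papers do not address the decomposition number.
\end{itemize}

The proofs in (c) and (d) are tied to an explicit description of the extremal graphs. We give an argument that needs no such description. A \emph{coloring} of $H$ always means a proper coloring with $\chi(H)$ colors. Let $\sigma(H)$ be the smallest size of a color class in any coloring. Thus $\sigma(H)=1$ if and only if $H$ has a critical vertex. Isolated vertices of $H$ play no role for large $n$, so we assume throughout that there are none.

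\begin{thm}\label{main}
Let $\chi(H)=p+1\ge3$, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $H$ has a critical vertex.
\item[(ii)] $H$ has a coloring in which some two classes induce a graph of maximum degree at most one. It also has a coloring with classes $S,C_1,\dots,C_p$ such that $|S|=\sigma(H)$ and every vertex of $C_1$ has at most one neighbor in $S$.
\item[(iii)] $\delta(H)\le p-2$, or $\delta(H)=p-1$ and no vertex of $H$ has degree $p$.
\end{enumerate}
Then $\phi_H(n)=\ex(n,H)$ for all sufficiently large $n$. If in addition $\delta(H)\ge2$, then the $n$-vertex graphs $G$ with $\phi_H(G)=\phi_H(n)$ are exactly the extremal graphs for $H$.
\end{thm}

\begin{cor}\label{cor}
Let $q\ge2$, and let $F$ be a graph without isolated vertices such that $\chi(F)\notin\{q,q+1\}$. For $H=F^{q+1}$ and sufficiently large $n$ we have $\phi_H(n)=\ex(n,H)$, and only the extremal graphs for $H$ attain this value.
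\end{cor}

\noindent\textbf{Remarks:}
(1) Every graph in (a), (c) and (d) satisfies (i). So do all wheels, all graphs $K_{1,s_1,\dots,s_p}$, and all non-bipartite graphs with a dominating vertex.

(2) Condition (ii) concerns the decomposition family of Simonovits~\cite{S74}: it asks for a matching and for a star forest with $\sigma(H)$ components. Besides edge blow-ups, it covers the Petersen graph and disjoint unions of edge-critical graphs of equal chromatic number. By Corollary~\ref{cor}, the Tur\'an numbers in (e) are also decomposition numbers.

(3) Condition (iii) includes graphs whose Tur\'an number is unknown and exceeds $t_p(n)$ by a superlinear term, such as $K_{s,s,s,s}$ with a pendant edge for large $s$.

\medskip
The use of stability, and of greedy packings at vertices with many neighbors in their own class, follows~\cite{OP,ABP}. We also use the progressive induction of Simonovits~\cite{S68} and Zykov's idea of symmetrization. The two main new steps are Lemmas~\ref{free} and~\ref{exchange}. The first shows that, in a graph maximizing $\phi_H$, no vertex of a copy of $H$ can be replaced freely. The second applies symmetrization after the edges of a whole copy have been deleted. It shows that every vertex of that copy has unexpectedly large degree, and this produces a copy forbidden by the first step.

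Section 2 collects preliminaries. Section 3 studies graphs maximizing $\phi_H$ without assuming (i), (ii) or (iii). Theorem~\ref{main} is proved in Section 4, and Section 5 describes what remains open.

\section{Preliminaries}
Fix $H$ with $\chi(H)=p+1\ge3$. Write $h=e(H)$, $v=|V(H)|$, $\sigma=\sigma(H)$ and $\phi=\phi_H$. We first show that Corollary~\ref{cor} follows from Theorem~\ref{main}.

\begin{lem}\label{blowup}
Let $H=F^{q+1}$. If $\chi(F)\le q-1$, then $H$ satisfies (ii). If $\chi(F)\ge q+2$, then $H$ satisfies (iii). In both cases $\delta(H)=q\ge2$.
\end{lem}
\begin{proof}
Every degree in $H$ is a positive multiple of $q$, and the new vertices have degree $q$. If $\chi(F)\ge q+2$, then $p=\chi(F)-1\ge q+1$. No vertex has degree $q+1$, so (iii) holds.

Let $\chi(F)\le q-1$, so that $p=q$. Use the colors $0,1,\dots,q$. Color $F$ properly with $2,\dots,q$, and give the new vertices of each clique the colors missing from it. The classes $0$ and $1$ then induce a matching.

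Next let $S$ be a class of size $\sigma$ in some coloring of $H$. It contains exactly one vertex of each of the cliques. Give $S$ color $0$, color $F-S$ properly with $2,\dots,q$, and complete each clique as before. Color $1$ appears only on new vertices, and a new vertex outside $S$ has exactly one neighbor in $S$. Hence (ii) holds.
\end{proof}

We need two results of \"Ozkahya and Person. The second is a consequence of their stability lemma.

\begin{thm}[\cite{OP}]\label{OP}
(1) If $H$ is edge-critical and $n$ is large, then $\phi(n)=\ex(n,H)=t_p(n)$, and $T_{n,p}$ is the only graph attaining $\phi(n)$.

(2) Suppose that $H$ is not complete. For every $\gamma>0$ and all sufficiently large $n$, every $n$-vertex graph $G$ with $\phi(G)\ge\ex(n,H)$ can be made $p$-partite by deleting at most $\gamma n^2$ edges.
\end{thm}

By part (1), \emph{we assume from now on that $H$ is not edge-critical}. In particular $H$ is not complete. Moreover,
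\begin{equation}\label{two}
e(H-I)\ge2\quad\text{for every independent set $I$ of $H$.}
\end{equation}
Otherwise $H$ would become bipartite after the deletion of at most one edge.

\begin{lem}\label{increment}
$\ex(n,H)-\ex(n-1,H)\ge(1-1/p)n-o(n)$.
\end{lem}
\begin{proof}
Let $G$ be an extremal graph on $n-1$ vertices. By Theorem~\ref{OP}(2), it has a partition into $p$ classes with $o(n^2)$ edges inside the classes. Since $e(G)\ge t_p(n-1)$, the classes have size $n/p+o(n)$, and only $o(n^2)$ pairs from different classes are non-edges. So some $v$ vertices of the first class have at least $(1-1/p)n-o(n)$ common neighbors. Join a new vertex to these common neighbors. A copy of $H$ through the new vertex would avoid one of the $v$ chosen vertices, which could then take its place. Hence the new graph is $H$-free.
\end{proof}

A \emph{bad sequence} is a sequence of $n$-vertex graphs $G=G_n$, with $n$ ranging over an infinite set, such that:
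\begin{itemize}
\item[(B1)] $\phi(G)=\phi(n)$ and $\pi(G)\ge1$;
\item[(B2)] if $\delta(H)=1$, then $G$ has the fewest edges among the $n$-vertex graphs attaining $\phi(n)$;
\item[(B3)] $\phi(n)-\phi(n-j)\ge j(1-1/p)n-o(n)$ for every fixed $j\ge1$.
\end{itemize}
Every infinite subsequence of a bad sequence is bad.

\begin{lem}\label{bad}
If the conclusion of Theorem~\ref{main} fails for $H$, then a bad sequence exists.
\end{lem}
\begin{proof}
Put $f(n)=\phi(n)-\ex(n,H)\ge0$. By Theorem~\ref{OP}(2), $f(n)=o(n^2)$.

Suppose that $f(N)>0$ for infinitely many $N$. For such an $N$, let $\varepsilon=4N^{-2}\max_{m\le N}f(m)$. Then $\varepsilon>0$ and $\varepsilon=o(1)$. Choose $n\le N$ maximizing $f(n)+\varepsilon Nn$. Comparison with $N$ gives
$$f(n)\ge f(N)+\varepsilon N(N-n),$$
so $f(n)>0$ and $n\ge3N/4$. Comparison with $n-j$ gives $f(n-j)\le f(n)+\varepsilon Nj$. Together with Lemma~\ref{increment}, this proves (B3). Take a graph $G$ attaining $\phi(n)$ with as few edges as possible. Since $f(n)>0$, it contains $H$.

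Otherwise $f(n)=0$ for all large $n$, and (B3) holds by Lemma~\ref{increment}. The conclusion can then fail only if $\delta(H)\ge2$ and, for infinitely many $n$, a graph containing $H$ attains $\phi(n)$. These graphs form a bad sequence.
\end{proof}

\section{Graphs with the maximum decomposition number}
In this section $G$ ranges over a bad sequence, $V=V(G)$ and $\pi=\pi(G)$. Asymptotic notation refers to $n\to\infty$ along the sequence, and $n$ is always sufficiently large.

Choose a partition $V=V_1\cup\dots\cup V_p$ with the fewest \emph{inner} edges, that is, edges inside the classes. Every vertex has at least as many neighbors in any other class as in its own. A \emph{missing pair} is a non-adjacent pair of vertices from different classes.

By Theorem~\ref{OP}(2), there are $o(n^2)$ inner edges. Since $e(G)\ge t_p(n)$, there are $o(n^2)$ missing pairs and $|V_i|=n/p+o(n)$. Every copy of $H$ contains an inner edge, so $\pi=o(n^2)$. Also $\phi(G-y)\ge\phi(G)-d(y)$ for every vertex $y$. Hence (B3) gives
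$$\delta(G)\ge(1-1/p)n-o(n).$$

Put $\beta=1/(4pv)$. Call a vertex a \emph{hub} if it has at least $\beta n$ neighbors in its own class, and let $W$ be the set of hubs. Then $|W|=o(n)$. By the bound on $\delta(G)$,
\begin{equation}\label{nonhub}
\begin{gathered}
\text{every $y\notin W$ lies in at most $\beta n+o(n)$ missing pairs}\\
\text{and has $d(y)\le(1-1/p+\beta)n+o(n)$.}
\end{gathered}
\end{equation}
Given a packing $\mathcal P$, call an edge \emph{used} if it lies in a member of $\mathcal P$. Let $G-\mathcal P$ be the spanning subgraph formed by the unused edges.

Since $\chi(H)=p+1$, some vertex of $H$ has degree at least $p$. Let $r\ge p$ be the smallest such degree.

\begin{lem}\label{free}
Let $x$ be a vertex of a copy $H'$ of $H$ in $G$, and let $Z=N_{H'}(x)$. Then
\begin{enumerate}
\item[(1)] the vertices of $Z$ have at most $h\pi+v$ common neighbors in $G$;
\item[(2)] $Z$ contains a hub or meets every class $V_i$;
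\item[(3)] $|Z|\ge p(1-1/r)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_0=E(H'-x)$, so that $0<|E_0|\le h-\delta(H)$. If $\pi(G-E_0)<\pi$, then
$$\phi(G-E_0)\ge\phi(G)-|E_0|+h-1\ge\phi(G)+\delta(H)-1.$$
This contradicts (B1) when $\delta(H)\ge2$, and (B2) when $\delta(H)=1$. So $G-E_0$ has a packing $\mathcal P$ of size $\pi$.

Let $j(y)$ be the number of members of $\mathcal P$ containing $y$, and choose $\mathcal P$ so that $\sum_{y\in Z}j(y)$ is minimum. Let $u(y)$ be the number of unused edges of $G$ at $y$. As $\mathcal P$ is a maximum packing of $G$ and avoids $E_0$,
\begin{equation}\label{block}
\text{no vertex outside $H'$ is joined to all of $Z$ by unused edges.}
\end{equation}
There are $h\pi$ used edges, so (1) follows.

Fix $y\in Z$. Call a vertex \emph{heavy} if it is a hub or lies in at least $\beta n$ used edges. There are $o(n)$ heavy vertices, so only $o(n)$ members of $\mathcal P$ contain an edge from $y$ to a heavy vertex. Let $Q$ be any other member containing $y$.

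Suppose that $d_Q(y)<p$. Then $N_Q(y)$ avoids some class $V_i$. By~\eqref{nonhub}, each vertex of $N_Q(y)$ is joined by unused edges to all but $2\beta n+o(n)$ vertices of $V_i$. So some $y'\in V_i$ outside $Q$ and $H'$ is joined to all of $N_Q(y)$ by unused edges. Replacing $y$ by $y'$ in $Q$ gives a packing of $G-E_0$ of size $\pi$ with a smaller sum, a contradiction. Hence $d_Q(y)\ge r$, and
\begin{equation}\label{upper}
u(y)\le d(y)-r\,j(y)+o(n).
\end{equation}

Now delete $y$ and the edges of the $j(y)$ members containing it. The resulting graph has $n-1$ vertices, $e(G)-hj(y)-u(y)$ edges, and no packing larger than $\pi-j(y)$. So $\phi(n-1)\ge\phi(G)-j(y)-u(y)$, and (B3) gives
\begin{equation}\label{lower}
u(y)+j(y)\ge(1-1/p)n-o(n).
\end{equation}
Put $s(y)=d(y)-(1-1/p)n$. From~\eqref{upper} and~\eqref{lower} we get $(r-1)j(y)\le s(y)+o(n)$, and therefore
\begin{equation}\label{unused}
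u(y)\ge(1-1/p)n-\frac{s(y)}{r-1}-o(n).
\end{equation}

Suppose that $Z$ contains no hub and avoids $V_i$. Each $y\in Z$ has $s(y)\le\beta n+o(n)$, so by~\eqref{unused} it lies in at most $2\beta n+o(n)$ used edges. Thus it is joined by unused edges to all but $3\beta n+o(n)$ vertices of $V_i$. Since $3\beta v<1/p$, this contradicts~\eqref{block}, and (2) is proved.

In all cases $s(y)\le n/p$, so~\eqref{unused} gives $n-u(y)\le\frac{r}{r-1}\cdot\frac np+o(n)$. By~\eqref{block}, $\sum_{y\in Z}(n-u(y))\ge n-v$. Letting $n\to\infty$ proves (3).
\end{proof}

Choose $\eta=\eta(n)\to0$ so slowly that $h\pi$ and the number of missing pairs are both $o(\eta^2n^2)$. Let $X$ be a vertex set of bounded size. A packing $\mathcal P$ \emph{blocks} $X$ if no $\sigma$ vertices of $X$ have, in $G-\mathcal P$, at least $\eta n$ common neighbors in each of the sets $V_i\setminus X$.

\begin{lem}\label{count}
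(1) If $\mathcal P$ does not block $X$, then $G-\mathcal P$ contains a copy of $H$ whose vertices in $X$ form a color class of size $\sigma$.

(2) Suppose that $\mathcal P$ blocks $X$, and choose $x_i\in V_i\setminus X$ independently and uniformly. With probability $1-o(1)$, the vertices $x_1,\dots,x_p$ have fewer than $\sigma$ common neighbors in $X$ in the graph $G-\mathcal P$. Moreover,
$$e_{G-\mathcal P}(X,V\setminus X)\le\bigl((p-1)|X|+\sigma-1\bigr)\frac np+o(n).$$
\end{lem}
\begin{proof}
(1) Take $\sigma$ vertices of $X$ with at least $\eta n$ common neighbors in each $V_i\setminus X$. Choose $v$ of these neighbors at random in each class. By the choice of $\eta$, with probability $1-o(1)$ all chosen pairs from different classes are unused edges. Together with the $\sigma$ vertices, they contain the required copy.

(2) There are boundedly many $\sigma$-subsets of $X$, and each is joined to all of $x_1,\dots,x_p$ with probability at most $p\eta+o(1)$. This proves the first statement. When there are fewer than $\sigma$ common neighbors,
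$$\sum_{i=1}^p|N_{G-\mathcal P}(x_i)\cap X|\le(p-1)|X|+\sigma-1.$$
Take expectations and use $|V_i\setminus X|=n/p+o(n)$.
\end{proof}

\begin{lem}\label{hubs}
The number of hubs is bounded by a constant depending only on $H$. If $\sigma=1$, there are no hubs.
\end{lem}
\begin{proof}
Let $K=1$ if $\sigma=1$. Otherwise let $K$ be an integer with $(K-2h\sigma/\beta)(\beta/3)^p\ge\sigma$. Suppose that, for infinitely many $n$, there is a set $X$ of $K$ hubs.

Start with a maximum packing of $G-X$. Add copies given by Lemma~\ref{count}(1) until the packing blocks $X$, and let $t$ be the number added. Then $\pi\ge\pi(G-X)+t$. By~\eqref{two}, each added copy has at most $h-2$ edges meeting $X$. Hence (B3) and Lemma~\ref{count}(2) give
\begin{align*}
K(1-1/p)n-o(n)&\le\phi(G)-\phi(G-X)\\
&\le\bigl((p-1)K+\sigma-1\bigr)\frac np+(h-2)t-(h-1)t+o(n).
\end{align*}
Therefore $t\le(\sigma-1)n/p+o(n)$.

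Every hub has at least $\beta n$ neighbors in each class. If $\sigma=1$, then $t=o(n)$, so the packing does not block $X$, a contradiction.

If $\sigma\ge2$, then at most $h\sigma n$ used edges meet $X$, and none lies inside $X$. So all but at most $2h\sigma/\beta$ vertices of $X$ keep at least $\beta n/3$ unused edges to each $V_i\setminus X$. The random vertices in Lemma~\ref{count}(2) therefore have, in expectation, at least $(K-2h\sigma/\beta)(\beta/3)^p\ge\sigma$ common neighbors in $X$. By that lemma the expectation is at most $\sigma-1+o(1)$, a contradiction.
\end{proof}

Call a set $B\subseteq V$ \emph{safe} if the following two conditions hold.
\begin{itemize}
\item Any set of at most $v$ vertices of $B$ has more than $v$ common neighbors in $G$.
\item There is no copy $H'$ of $H$ in $G$ with a vertex $x$ such that $N_{H'}(x)\subseteq B$.
\end{itemize}

\begin{lem}\label{exchange}
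Let $B$ be safe, and let $y\notin B$ be a vertex of a copy $H'$ of $H$ in $G$. Then
$$d_G(y)\ge|B|+d_{H'}(y)-1.$$
\end{lem}
\begin{proof}
Form $G'$ from $G$ by deleting the edges of $H'$ and all remaining edges at $y$, and then joining $y$ to every vertex of $B$.

Suppose that a copy of $H$ in $G'$ contains $y$. The neighbors of $y$ in this copy have a common neighbor in $G$ outside the copy. Putting that vertex in place of $y$ gives a copy in $G$ in which one vertex has all its neighbors in $B$. This is impossible.

So every copy of $H$ in $G'$ lies in $G-E(H')$, and $\pi(G')\le\pi-1$. Also $e(G')=e(G)-h-d_G(y)+d_{H'}(y)+|B|$. Hence
$$\phi(G)\ge\phi(G')\ge\phi(G)-1-d_G(y)+d_{H'}(y)+|B|.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{main}}
Suppose that the theorem fails for $H$. By Lemma~\ref{bad} there is a bad sequence, and we keep the notation of Section 3. By (B1), $G$ contains a copy $H'$ of $H$.

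If (iii) holds, then $\delta(H)<p-p/r$. Indeed, $p/r\le1$ always, and $p/r<1$ when $H$ has no vertex of degree $p$. This contradicts Lemma~\ref{free}(3), applied to a vertex of minimum degree in $H'$.

Now assume (i) or (ii). In both cases $H$ has a coloring with classes $S,C_1,\dots,C_p$ such that $|S|=\sigma$ and every vertex of $C_1$ has at most one neighbor in $S$. In case (i), take $S$ to consist of a critical vertex. Fix such a coloring. Every vertex of $S$ has a neighbor in each $C_i$, since otherwise it could be moved to $C_i$, contrary to the definition of $\sigma$ or of $\chi(H)$.

\begin{cl}\label{structure}
There are a partition $V=Y\cup Q_1\cup\dots\cup Q_p$ with $|Y|=\sigma-1$ and sets $A_i\subseteq Q_i$ such that, for every $i$:
\begin{enumerate}
\item[(1)] every vertex of $A_i$ is adjacent to every vertex of $Y$;
\item[(2)] any set of at most $v$ vertices of $V\setminus Q_i$ has more than $v$ common neighbors in $A_i$;
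\item[(3)] $V\setminus Q_i$ is safe.
\end{enumerate}
\end{cl}
\begin{proof}
\noindent\textbf{Case 1:} (i) holds.

By Lemma~\ref{hubs} there are no hubs. Take $Y=\emptyset$ and $A_i=Q_i=V_i$. Then (2) follows from~\eqref{nonhub}, and (3) follows from (2) and Lemma~\ref{free}(2).

\medskip
\noindent\textbf{Case 2:} (ii) holds.

\emph{Step 1: a bounded set meets all inner edges.}
Suppose that $G[V_1\setminus W]$ has a matching with $v$ edges. Take the first coloring in (ii), and embed its two special classes in $V_1\setminus W$ using this matching. By~\eqref{nonhub}, the other $p-1$ classes can be embedded greedily in $V_2\setminus W,\dots,V_p\setminus W$. A vertex placed in $V_2$ has no neighbor in $W\cup V_2$ in this copy, contrary to Lemma~\ref{free}(2). The same argument applies to every class.

Let $X$ consist of $W$ and the vertices of a maximal matching in each $G[V_i\setminus W]$. By Lemma~\ref{hubs}, $|X|$ is bounded. Each set $U_i=V_i\setminus X$ is independent. Let $m$ be the number of missing pairs disjoint from $X$.

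\emph{Step 2: $m+\pi=o(n)$.}
Join $\sigma-1$ independent vertices to all vertices of $T_{n-\sigma+1,p}$. The resulting graph is $H$-free by the definition of $\sigma$. Hence
\begin{equation}\label{exlower}
e(G)\ge\phi(G)\ge\ex(n,H)\ge t_p(n)+(\sigma-1)\frac np-O(1).
\end{equation}
Let $\mathcal P$ be a maximum packing. Then $G-\mathcal P$ is $H$-free, so $\mathcal P$ blocks $X$ by Lemma~\ref{count}(1). Only $O(1)$ members of $\mathcal P$ have an edge inside $X$. By~\eqref{two}, each of the others has at least two edges disjoint from $X$. Using Lemma~\ref{count}(2), we obtain
\begin{align*}
\phi(G)-\pi=e(G-\mathcal P)&\le t_p(n-|X|)-m-2\pi+\bigl((p-1)|X|+\sigma-1\bigr)\frac np+o(n)\\
&=t_p(n)+(\sigma-1)\frac np-m-2\pi+o(n).
\end{align*}
Comparison with~\eqref{exlower} gives $m+\pi=o(n)$.

\emph{Step 3: the partition.}
Choose $\theta=\theta(n)\to0$ so slowly that $\theta n>m+h\pi+v$. The \emph{type} of a vertex outside $X$ is its neighborhood in $X$. Among the types that occur at least $\theta n$ times in $U_i$, let $T_i$ be one of maximum size. Let $A_i$ be the set of vertices of type $T_i$ in $U_i$.

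The types occurring fewer than $\theta n$ times account for $o(n)$ vertices. Therefore
$$e(G)\le t_p(n-|X|)+\frac np\sum_{i=1}^p|T_i|+o(n).$$
By~\eqref{exlower} and integrality,
\begin{equation}\label{types}
\sum_{i=1}^p|T_i|\ge(p-1)|X|+\sigma-1.
\end{equation}

Put $B_i=T_i\cup\bigcup_{j\ne i}U_j$. Any subset of $B_i$ has at least $|A_i|-m>h\pi+v$ common neighbors in $A_i$. By Lemma~\ref{free}(1), $B_i$ is safe.

Let $Y=\bigcap_iT_i$. If $|Y|\ge\sigma$, embed $S$ in $Y$, and then embed $C_1,\dots,C_p$ greedily in $A_1,\dots,A_p$. A vertex of $C_2$ has all its neighbors in $B_2$, a contradiction. So $|Y|\le\sigma-1$.

Each vertex of $X\setminus Y$ lies in at most $p-1$ of the sets $T_i$, so $\sum_i|T_i|\le(p-1)|X|+|Y|$. By~\eqref{types}, $|Y|=\sigma-1$, and each vertex of $X\setminus Y$ lies in exactly $p-1$ of the sets $T_i$. Hence $Y$ and the sets $Q_i=U_i\cup(X\setminus T_i)$ partition $V$. Since $V\setminus Q_i=B_i$, all three properties hold.
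\end{proof}

We have $|S|>|Y|$, so some $x\in S$ is represented in $H'$ by a vertex $y\notin Y$. Relabel the sets $Q_i$ and $A_i$ so that $y\in Q_1$. By Lemma~\ref{exchange} with $B=V\setminus Q_1$, the vertex $y$ has at least $d_H(x)-1$ neighbors in $Q_1$. As $x$ has a neighbor in $C_2$,
$$|N_G(y)\cap Q_1|\ge|N_H(x)\cap C_1|.$$

We now build another copy of $H$. Map $x$ to $y$, and map $S\setminus\{x\}$ onto $Y$. Map $N_H(x)\cap C_1$ into $N_G(y)\cap Q_1$, and map the rest of $C_1$ to other vertices of $A_1$. A vertex of $N_H(x)\cap C_1$ has no other neighbor in $S$. So, by Claim~\ref{structure}(1), all edges of $H[S\cup C_1]$ are mapped to edges of $G$.

For $i=2,\dots,p$ in turn, all vertices embedded so far lie outside $Q_i$. By Claim~\ref{structure}(2), we can map $C_i$ to common neighbors of these vertices in $A_i$.

In the resulting copy, a vertex of $C_2$ has all its neighbors in $V\setminus Q_2$. This contradicts Claim~\ref{structure}(3) and completes the proof of Theorem~\ref{main}.\qed

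\section{Discussions and remarks}
Theorem~\ref{main} does not prove Conjecture~\ref{conj} for every graph. The following cases seem the natural next ones.

\begin{prob}
(P1) Prove Conjecture~\ref{conj} for $F^{q+1}$ when $\chi(F)\in\{q,q+1\}$, and in particular for $T^3$ when $T$ is a tree.

(P2) Prove Conjecture~\ref{conj} for every graph that has the first coloring in (ii), without assuming the second.
\end{prob}

\noindent\textbf{Remarks:}
(1) For $T^3$, stars are covered by (i). For other trees, Step 1 of Claim~\ref{structure} is not available, because a class may contain a large matching. The restriction $q\ge3$ in~\cite{WHLM} has the same origin.

(2) In (P2), Claim~\ref{structure} still holds, since its proof does not use the second coloring. What fails is the last embedding: the neighbors of $y$ in $Q_1$ need not be adjacent to $Y$.

(3) Section 3 applies to every graph $H$ that is not edge-critical. Any counterexample to Conjecture~\ref{conj} therefore gives maximizers of a restricted form. They have boundedly many hubs, and every vertex of every copy of $H$ is adjacent, within that copy, to a hub or to vertices of all $p$ classes.

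\end{document}
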